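\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\pf}{\noindent\textbf{Proof.}~}
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}

\title{\bf Failure of the quarter-power friction law for two-vortex flows in curved and rotating pipes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two incompatible laws have been proposed for the resistance of a loosely coiled pipe at large Dean number $\kappa$. Boundary layer theory gives a friction ratio of order $\kappa^{1/2}$, while Van Dyke's extended Stokes series gives $\kappa^{1/4}$. We prove that the second law fails for every family of steady solutions whose secondary flow stays attached to the wall, and in particular for the two-vortex flows for which it was proposed. The same proof rules out Mansour's law for two-vortex flows in a slowly rotating pipe. Under conditions on the radial velocity we obtain lower bounds with the exponents $1/3$ and $1/2$.
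\end{abstract}

\section{Introduction}

We consider steady, fully developed flow along a circular pipe that is slightly curved or slowly rotating. In the cross-section $\Omega=\{(x,y):x^2+y^2<1\}$ the equations are
\begin{equation}\label{dean}
\begin{cases}
-\Delta w+v\cdot\nabla w=G,\\
-\Delta v+(v\cdot\nabla)v+\nabla p=w^m e_1,\qquad \dv v=0,\\
w=0,\quad v=0\quad\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $w:\Omega\to\mathbb R$ is the axial velocity, $v:\Omega\to\mathbb R^2$ is the secondary flow, $p$ is the pressure, and the constant $G>0$ is the imposed axial pressure gradient. For $m=2$ the force is centrifugal and (\ref{dean}) is Dean's system \cite{Dean}. For $m=1$ it is the Coriolis force in a straight pipe that turns about a perpendicular axis \cite{Mansour}. Weak solutions are smooth up to the boundary, so we only deal with smooth ones.

To a solution we attach the three numbers
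$$W=\frac1\pi\int_\Omega w,\qquad f=\frac{G}{8W},\qquad \kappa=W^{m/2}.$$
Poiseuille flow has mean speed $G/8$, so $f$ is the factor by which the secondary flow increases the resistance. It is called the \emph{friction ratio}. Up to numerical factors, $\kappa$ is the Dean number based on the mean speed when $m=2$, and $\kappa^2$ is the product of the axial and rotational Reynolds numbers when $m=1$.

The identities $\|\nabla w\|_{L^2}^2=\pi GW$ and $\pi W=\frac14\int_\Omega\nabla w\cdot\nabla(1-x^2-y^2)$, together with the Cauchy--Schwarz inequality, give $f\ge1$. The \emph{friction problem} asks how fast $f$ grows as $\kappa\to+\infty$.

For the curved pipe, the boundary layer theories of M.~Adler \cite{Adler}, S.~N.~Barua \cite{Barua} and H.~It\=o \cite{Ito} all predict that $f$ is of order $\kappa^{1/2}$. In 1978 M.~Van Dyke \cite{VanDyke} extended Dean's power series by computer and concluded instead that
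\begin{equation}\label{quarter}
f\sim \mathrm{const}\cdot\kappa^{1/4}\qquad\text{as }\kappa\to+\infty.
\end{equation}
The disagreement came to be regarded as a paradox, see \cite{Berger} and \cite{Ramshankar}. It reappeared for the rotating pipe, where H.~It\=o and K.~Nanbu \cite{ItoNanbu} found the order $W^{1/4}=\kappa^{1/2}$ and K.~Mansour \cite{Mansour} found $W^{1/8}=\kappa^{1/4}$.

The numerical evidence is against (\ref{quarter}). It includes direct computations \cite{Collins} and the analysis of a much longer series by F.~Boshier and J.~Mestel \cite{Boshier}. The rigorous literature known to us does not decide the question. It concerns existence, uniqueness for small data and the small curvature limit \cite{GaldiRobertson}, \cite{Arada}, or \emph{upper} bounds on the friction, which A.~Kumar \cite{Kumar} obtained for helical pipes. To exclude (\ref{quarter}) one needs a \emph{lower} bound.

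Let $\psi$ be the stream function, defined by $v=(\partial_y\psi,-\partial_x\psi)$ and $\psi=0$ on $\partial\Omega$. The law (\ref{quarter}) was proposed for \emph{two-vortex flows}, which circulate in one sense in the upper half of the pipe and in the opposite sense in the lower half, so that $y\psi\ge0$ in $\Omega$. We need this sign only near the wall. Write $d=1-\sqrt{x^2+y^2}$.

\begin{Definition}\label{def}
A solution of (\ref{dean}) is \emph{attached} if $y\psi\ge0$ in the ring $\{d<\kappa^{-1/5}\}$.
\end{Definition}

Our main result is the following.

\begin{Theorem}\label{th1}
Let $m\in\{1,2\}$. There is an absolute constant $c>0$ such that every attached solution of (\ref{dean}) with $\kappa\ge2$ satisfies
$$f\ \ge\ c\,\kappa^{1/4}(\log\kappa)^{3/32}.$$
In particular, no family of two-vortex flows obeys the law (\ref{quarter}) of Van Dyke and Mansour.
\end{Theorem}

The theorem assumes no symmetry, no asymptotic expansion and no bound on the size of the solution. Away from the wall the flow may have any number of eddies.

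The gain over $\kappa^{1/4}$ is only logarithmic because the proof has to allow for very rapid oscillations along the wall. If these are limited, the gain becomes a power. Let $v_r$ be the radial component of $v$.

\begin{Theorem}\label{th2}
Let $m\in\{1,2\}$ and consider an attached solution with $\kappa\ge2$. Suppose that each circle $\{d=s\}$, $0<s<\kappa^{-1/5}$, is a union of at most $N$ arcs on each of which $v_r$ does not change sign. Then, with an absolute constant $c>0$,
$$f\ \ge\ c\,N^{-1/6}\kappa^{1/3}.$$
\end{Theorem}

The leading term of Dean's series has $N=2$. Our last result reaches the boundary layer exponent. It applies to all solutions, including the four-vortex flows of \cite{DennisNg}, but it involves the size of $v_r$.

\begin{Theorem}\label{th3}
Let $m\in\{1,2\}$, consider any solution with $\kappa\ge2$, and set $V=\sup_\Omega|y\,v_r|$. Then $f(f+V)\ge c\,\kappa$ with an absolute constant $c>0$. In particular, if $V\le A\kappa^{1/2}$, then $f\ge c'\kappa^{1/2}/(1+A)$ with an absolute constant $c'>0$.
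\end{Theorem}

The order $\kappa^{1/2}$ is the one that boundary layer models assign to the radial velocity, both in the core and in an unseparated wall layer. We do not prove that $V$ has this order, so the square root law itself remains open. We also do not prove that two-vortex flows exist for all $\kappa$; the evidence for this is numerical.

The proofs start from a balance of forces. The force $w^me_1$ has a resultant of size at least $\kappa^2$, which the wall must carry. We measure it with a boundary cut-off of Hopf's type \cite{Hopf}. The difficulty is the inertial term, and we reduce it by letting the cut-off depend on the solution in two ways. It depends on $\psi$, as in the study of cellular flows \cite{NPR} and in the recent Liouville theorem of \cite{SunZhang}. It also depends on $w$, which amounts to using Kelvin's circulation theorem on the level curves of $w$. The two other tools are a weighted form of an inequality of P.-L.~Lions and C.~Villani \cite{LionsVillani}, and a Caccioppoli estimate for the vorticity in the manner of D.~Gilbarg and H.~Weinberger \cite{GW}.

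Section \ref{sec2} contains the proof of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section \ref{sec3}. The interior estimate for the vorticity is proved in Section \ref{app}.

\section{The friction problem for attached flows}\label{sec2}

Throughout, $\kappa\ge2$, the letters $C,c$ denote positive absolute constants unless stated otherwise, and $\|\cdot\|_q$ is the norm of $L^q(\Omega)$. We fix a smooth function $\varphi:\mathbb R\to[0,1]$ with $\varphi=1$ on $(-\infty,1]$ and $\varphi=0$ on $[2,+\infty)$. We will use the Poincar\'e inequality in a ring,
\begin{equation}\label{poincare}
\|h\|_{L^2(d<s)}\le Cs\|\nabla h\|_2\qquad\text{for }h\in H^1_0(\Omega),\ s>0.
\end{equation}

Set $T=w/W$, and let $\omega=\partial_xv_2-\partial_yv_1=-\Delta\psi$ be the vorticity of the secondary flow. The maximum principle gives $T>0$ in $\Omega$, and (\ref{dean}) yields
\begin{align}
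-\Delta T+v\cdot\nabla T&=8f,\qquad \int_\Omega T=\pi,\label{eqT}\\
-\Delta\omega+v\cdot\nabla\omega&=-\kappa^2\,\partial_y(T^m).\label{eqw}
\end{align}
Let $F$ be any number with $F\ge f$, so that $F\ge1$, and put
$$E=F\kappa^2.$$
We begin with estimates that hold for every solution.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[1)] We have $\|\nabla T\|_2^2\le8\pi F$, and $\int_{\{T<s\}}|\nabla T|^2\le8\pi Fs$ for all $s>0$.
\item[2)] We have $\|\omega\|_2^2=\|\nabla v\|_2^2\le32\pi E$.
\item[3)] If $s>0$ and $\cO$ is a connected component of $\{T>s\}$, then $\sup_\cO T\le s+CF|\cO|$. Moreover $\|T\|_\infty\le CF^{1/2}$.
\end{enumerate}
\end{Lemma}

\pf 1) Multiply (\ref{eqT}) by $T$ and by $\min(T,s)$. In both cases the transport term integrates to zero.

2) Multiply the equation for $v$ by $v$ and write $v_1=v\cdot\nabla x$. By (\ref{eqT}),
$$\kappa^{-2}\|\nabla v\|_2^2=\int_\Omega T^m\,v\cdot\nabla x=-m\int_\Omega x\,T^{m-1}(\Delta T+8f).$$
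For $m=2$ the right side equals $2\int x|\nabla T|^2-16f\int xT$, which is at most $32\pi f$. For $m=1$ it equals $-\int_{\partial\Omega}x\,\partial_nT$. This is at most $8\pi f$, because $\partial_nT\le0$ and $\int_{\partial\Omega}\partial_nT=-8\pi f$.

3) We use Stampacchia's truncation method \cite{Stampacchia}, in a form that will serve again in Section \ref{app}. Let $h$ be smooth on $\overline\Omega$, and let $\cO\subset\Omega$ be open with $h\le k_0$ on $\partial\cO$. For $k\ge k_0$ set $A_k=\cO\cap\{h>k\}$ and $I(k)=\int_{A_k}(h-k)$. The embedding $W^{1,1}_0\subset L^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{st1}
I(k)\le C|A_k|\,\|\nabla h\|_{L^2(A_k)}.
\end{equation}
Also $I'(k)=-|A_k|$ for almost every $k$. For $B,\alpha>0$, integration of the differential inequality $-I'\ge(I/B)^{1/(1+\alpha)}$ therefore shows that
\begin{equation}\label{st2}
I(k)\le B|A_k|^{1+\alpha}\ \text{ for all }k\ge k_0\quad\Longrightarrow\quad\sup_\cO h\le k_0+\tfrac{1+\alpha}{\alpha}B|A_{k_0}|^\alpha.
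\end{equation}
Take $h=T$ and $k_0=s$. Testing (\ref{eqT}) with $(T-k)_+\mathbf 1_\cO$ gives $\|\nabla T\|^2_{L^2(A_k)}=8fI(k)$. Hence $I(k)\le CF|A_k|^2$ by (\ref{st1}), and (\ref{st2}) gives the first claim. The second follows from $|\cO|\le\pi/s$ with $s=F^{1/2}$. \epf

We can now state the balance of forces. Write $\cL=\Delta+v\cdot\nabla$.

\begin{Proposition}\label{force}
There is an absolute constant $\varepsilon_0\in(0,\frac14]$ such that the following holds with $\delta=\varepsilon_0/F$. Let $L\ge1$, and let $Z\in C^\infty(\overline\Omega)$ satisfy $|Z|\le1$ in $\Omega$, $Z=y$ near $\partial\Omega$, and $Z=0$ outside
$$\{d\le3\delta\}\cup\{d\le2L\delta,\ T<2/L\}.$$
Then
\begin{equation}\label{balance}
\kappa^2\le\int_\Omega\omega\,\cL Z.
\end{equation}
In addition, $\|\omega\|_2\|v\|_{L^2(d<2\delta)}\le\kappa^2/2$.
\end{Proposition}

\pf Multiply (\ref{eqw}) by $y-Z$, which has compact support in $\Omega$. This gives
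$$\int_\Omega\omega\,\cL(y-Z)=\kappa^2\int_\Omega(y-Z)\,\partial_y(T^m).$$
The function $\omega\,\cL y=\omega v_2=\frac12\partial_x(v_2^2-v_1^2)-\partial_y(v_1v_2)$ has integral zero. Since $\int y\,\partial_y(T^m)=-\int T^m$ and $\int T^m\ge\pi$, we obtain
$$\int_\Omega\omega\,\cL Z=\kappa^2\int_\Omega T^m+\kappa^2\int_\Omega Z\,\partial_y(T^m)\ \ge\ \kappa^2\Big(\pi-\int_{\{Z\ne0\}}|\nabla(T^m)|\Big).$$
By Lemma \ref{basic}, and by (\ref{poincare}) when $m=2$,
$$\int_{\{d\le3\delta\}}|\nabla(T^m)|\le C(\delta F)^{m/2},\qquad \int_{\{d\le2L\delta,\ T<2/L\}}|\nabla(T^m)|\le C(L\delta)^{1/2}(F/L)^{1/2}.$$
Both quantities are at most $C\varepsilon_0^{1/2}$. Likewise $\|\omega\|_2\|v\|_{L^2(d<2\delta)}\le C\delta E=C\varepsilon_0\kappa^2$. These constants do not depend on $\varepsilon_0$, so it is enough to take $\varepsilon_0$ small. \epf

From now on $\varepsilon_0$ is fixed and $\delta=\varepsilon_0/F$. We look for a function $Z$ that makes the right side of (\ref{balance}) small. Since $v\cdot\nabla\psi=0$, a cut-off in $\psi$ creates no transport term. It confines $Z$ to a set on which the velocity is well controlled. For $K\ge1$ put
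$$d_0=\kappa^{-1/5},\qquad S=\{|\psi|\le2K,\ d\le d_0/2\},\qquad g=\varphi(|\psi|/K).$$

\begin{Lemma}\label{slow}
For an attached solution, with $C$ independent of $K$,
$$\int_S|v|^2\le CKE^{1/2}\qquad\text{and}\qquad\int_Sy^2|v|^4\le CK^2E.$$
\end{Lemma}

\pf Multiply $-\Delta\psi=\omega$ by the truncation of $\psi$ at the levels $\pm2K$. This gives $\int_S|v|^2\le2K\|\omega\|_1$, and the first estimate follows from Lemma \ref{basic}.

For the second we work in $\Omega^+=\Omega\cap\{y>0\}$. The lower half is treated in the same way, with $-y$ and $-\psi$ in place of $y$ and $\psi$. Let $b=y\,\varphi(2d/d_0)$. By Definition \ref{def}, $\psi\ge0$ on the support of $b$ in $\overline{\Omega^+}$. The vector field $b^2|\nabla\psi|^2\nabla\psi/(\psi+K)$ vanishes on $\partial\Omega^+$, because $b=0$ on the diameter and $\nabla\psi=0$ on the wall. Set $X=b|\nabla\psi|^2/(\psi+K)$. The divergence theorem gives
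\begin{align*}
\int_{\Omega^+}X^2&=\int_{\Omega^+}\frac{b^2\big(|\nabla\psi|^2\Delta\psi+2\nabla^2\psi(\nabla\psi,\nabla\psi)\big)+2b|\nabla\psi|^2\,\nabla b\cdot\nabla\psi}{\psi+K}\\
&\le C\int_{\Omega^+}X\big(|\nabla v|+|\nabla b||v|\big).
\end{align*}
By (\ref{poincare}), $\big\||\nabla b||v|\big\|_2\le C\|\nabla v\|_2$. Hence $\|X\|_{L^2(\Omega^+)}\le CE^{1/2}$. On $S\cap\Omega^+$ we have $y|v|^2\le3KX$, which proves the claim. \epf

For a smooth function $\eta$ let $[\eta]=\|\nabla\eta\|_4^2+\|\nabla^2\eta\|_2$. For functions with values in $[0,1]$, and for $0<s\le\frac14$, we have
\begin{equation}\label{bracket}
[\eta_1\eta_2]\le C([\eta_1]+[\eta_2]),\qquad[\varphi(d/s)]\le Cs^{-3/2}.
\end{equation}

\begin{Proposition}\label{cut}
There is an absolute constant $K_0\ge1$ such that the following holds for attached solutions when $K=K_0F$. First,
\begin{equation}\label{L4}
\|yv\|_{L^4(S)}\le CF^{3/4}\kappa^{1/2}.
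\end{equation}
Second, let $\eta:\overline\Omega\to[0,1]$ be smooth, supported in $\{d\le d_0/2\}$, and such that $[\eta]\le C_1F^{3/2}$. Then, with $C$ depending only on $C_1$,
\begin{equation}\label{cutest}
\int_\Omega|\omega|\,|\cL(yg\eta)|\le\frac{\kappa^2}{4}+C\Big(F^{5/4}\kappa^{3/2}+F^2\kappa+F^{1/2}\kappa\,\|y\,v\cdot\nabla\eta\|_{L^2(S)}\Big).
\end{equation}
\end{Proposition}

\pf Since $v\cdot\nabla g=0$,
\begin{equation}\label{expand}
\cL(yg\eta)=y\eta\,\Delta g+\eta\,(2\partial_yg+gv_2)+2y\,\nabla g\cdot\nabla\eta+g\,\Delta(y\eta)+yg\,v\cdot\nabla\eta.
\end{equation}
All five terms vanish outside $S$. We have $|\nabla g|\le C|v|/K$ and $|\Delta g|\le C(|\omega|/K+|v|^2/K^2)$. By Lemmas \ref{basic} and \ref{slow},
$$\|\omega\|_2\,\|y\eta\,\Delta g\|_2\le CE/K=C\kappa^2/K_0,$$
where $C$ depends neither on $K_0$ nor on $\eta$. We fix $K_0$ so that this is at most $\kappa^2/4$. Then (\ref{L4}) follows from Lemma \ref{slow} and $|y|\le1$.

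The second, third and fourth terms of (\ref{expand}) satisfy
\begin{align*}
\|\eta\,(2\partial_yg+gv_2)\|_2&\le C\|v\|_{L^2(S)}\le CF^{3/4}\kappa^{1/2},\\
\|y\,\nabla g\cdot\nabla\eta\|_2&\le CK^{-1}\|yv\|_{L^4(S)}\|\nabla\eta\|_4\le CF^{1/2}\kappa^{1/2},\\
\|g\,\Delta(y\eta)\|_2&\le C(1+[\eta])\le CF^{3/2}.
\end{align*}
We keep the fifth term as it is and multiply by $\|\omega\|_2\le CF^{1/2}\kappa$ to get (\ref{cutest}). \epf

From now on $K=K_0F$. The choice $Z=yg\,\varphi(d/\delta)$ would lead to $f\ge c\kappa^{1/4}$, which is still compatible with (\ref{quarter}). To do better we move the cut-off away from the wall, up to a level curve of $T$. This requires control of the vorticity in the interior.

\begin{Lemma}\label{interior}
Let $0<\epsilon<1$ and $E^{-1/6}\le\rho\le\frac12$. Every solution satisfies
$$\|\nabla\omega\|_{L^2(d>\rho)}\le C_\epsilon\,\rho^{-1/2}E^{3/4+\epsilon}\qquad\text{and}\qquad\|\omega\|_{L^\infty(d>\rho)}\le C_\epsilon\,E^{3/4+\epsilon}.$$
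\end{Lemma}

The proof is given in Section \ref{app}.

\bigskip
\noindent\textbf{Conclusion of the proof of Theorem \ref{th1}.} Since $f\ge1$, we may assume that $\kappa$ is larger than any given absolute constant. We may also assume that $f\le\kappa^{1/4}\log\kappa$, since otherwise there is nothing to prove. We choose
$$F=\max(f,\kappa^{1/4}),\qquad L=(\log\kappa)^{1/4},\qquad\rho=\kappa^{-1/3}.$$
Then $\kappa^{1/4}\le F\le\kappa^{1/4}\log\kappa$, and for large $\kappa$
\begin{equation}\label{scales}
E^{-1/6}\le\rho<\delta/2,\qquad\log\frac{\delta}{2\rho}\ge c\log\kappa,\qquad2L\delta\le d_0/2.
\end{equation}

\medskip
\noindent\emph{Step 1: the set $\{T\ge1/L\}$ comes close to the wall in few places.} Let
$$\cN=\{d\le\rho\}\cap\{T\ge1/L\}.$$
Choose a maximal family of points $z_1,\dots,z_n\in\cN$ with mutual distances at least $\delta$, where $n=0$ if $\cN$ is empty. The discs $B(z_j,\delta)$ cover $\cN$, and the discs $B(z_j,\delta/2)$ are disjoint. We claim that
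\begin{equation}\label{count}
n\le CFL^{-3}.
\end{equation}

Let $T_*=\min(T,\frac1{2L})$, extended by zero outside $\Omega$, and let $\cO_j$ be the component of $\{T>\frac1{2L}\}$ that contains $z_j$. Point 3) of Lemma \ref{basic} gives $|\cO_j|\ge c/(LF)$, and this exceeds $\pi\delta^2$ when $\kappa$ is large. So for $\rho<r<\delta/2$ the circle $\partial B(z_j,r)$ meets $\cO_j$. It also meets the complement of $\Omega$. Thus $T_*$ takes both values $0$ and $\frac1{2L}$ on this circle, and by the Cauchy--Schwarz inequality
$$\int_{\partial B(z_j,r)}|\nabla T_*|^2\ge\frac{1}{8\pi L^2r}\qquad\text{for almost every }r\in(\rho,\delta/2).$$
We integrate in $r$, sum over $j$ and apply point 1) of Lemma \ref{basic}:
$$\frac{n}{8\pi L^2}\log\frac\delta{2\rho}\le\int|\nabla T_*|^2\le\frac{4\pi F}{L}.$$
Since $\log\kappa=L^4$, this and (\ref{scales}) prove (\ref{count}).

\medskip
\noindent\emph{Step 2: the test function.} Define
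$$\xi(z)=\prod_{j=1}^n\Big(1-\varphi\big(|z-z_j|/\delta\big)\Big),\qquad\eta_0=\varphi\Big(\frac d{L\delta}\Big),\qquad\eta_1=\eta_0\,\xi,\qquad\chi=1-\varphi(LT).$$
Then $\xi=0$ on $\cN$ and $\xi=1$ on $\{d>3\delta\}$. The discs $B(z_j,2\delta)$ have bounded overlap, so $[\xi]\le Cn^{1/2}/\delta$. With (\ref{count}) and (\ref{bracket}) this gives
\begin{equation}\label{small}
[\eta_0]+[\eta_1]\le C(F/L)^{3/2}.
\end{equation}
Set $a_i=yg\eta_i$ for $i=0,1$, and
$$Z=a_0-\chi a_1=y\,g\,\eta_0\,(1-\xi\chi).$$
Clearly $|Z|\le1$. As $\psi$ and $T$ vanish on the wall, $Z=y$ near $\partial\Omega$. At a point where $Z\ne0$ we have $d\le2L\delta$, and either $\xi\ne1$ or $T<2/L$. So Proposition \ref{force} applies to $Z$.

\medskip
\noindent\emph{Step 3: the derivatives of $\chi$ contribute little.} Equation (\ref{eqT}) allows us to replace the transport of $\chi$ by its diffusion:
$$v\cdot\nabla\chi=\Delta\chi+R,\qquad R=L^2\varphi''(LT)|\nabla T|^2-8fL\,\varphi'(LT).$$
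It follows that
\begin{equation}\label{kelvin}
\cL Z=\cL a_0-\chi\,\cL a_1-2\dv(a_1\nabla\chi)-a_1R.
\end{equation}
Point 1) of Lemma \ref{basic} gives $\|\nabla\chi\|_2^2+\|R\|_1\le CLF$. Moreover $a_1\nabla\chi$ and $a_1R$ vanish on $\{d\le\rho\}$. Indeed, at a point of this set either $T<1/L$, and then $\nabla\chi=0$ and $R=0$, or the point lies in $\cN$, and then $\xi=0$. We integrate by parts and use Lemma \ref{interior} with $\epsilon=1/200$:
\begin{align*}
\Big|\int_\Omega\omega\,\big(2\dv(a_1\nabla\chi)+a_1R\big)\Big|&\le2\|\nabla\omega\|_{L^2(d>\rho)}\|\nabla\chi\|_2+\|\omega\|_{L^\infty(d>\rho)}\|R\|_1\\
&\le C\big((LF/\rho)^{1/2}+LF\big)E^{3/4+\epsilon}.
\end{align*}
Up to powers of $\log\kappa$ we have $F=\kappa^{1/4}$ and $E=\kappa^{9/4}$. The last expression is therefore at most a power of $\log\kappa$ times $\kappa^{\frac7{24}+\frac{27}{16}+\frac9{800}}=\kappa^{\frac{95}{48}+\frac9{800}}$. As $\frac9{800}<\frac1{48}$, it is $o(\kappa^2)$.

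\medskip
\noindent\emph{Step 4: the lower bound.} By (\ref{scales}) and (\ref{small}), Proposition \ref{cut} applies to $\eta_0$ and $\eta_1$ with an absolute constant $C_1$. By (\ref{L4}) and (\ref{small}),
$$\|y\,v\cdot\nabla\eta_i\|_{L^2(S)}\le\|yv\|_{L^4(S)}\|\nabla\eta_i\|_4\le CF^{3/2}\kappa^{1/2}L^{-3/4}.$$
The terms $F^{5/4}\kappa^{3/2}$ and $F^2\kappa$ in (\ref{cutest}) are $o(\kappa^2)$. Inserting (\ref{kelvin}) into (\ref{balance}), we find
$$\kappa^2\le\frac{\kappa^2}2+o(\kappa^2)+CF^2\kappa^{3/2}L^{-3/4},$$
where the term $o(\kappa^2)$ is uniform over the solutions considered. For large $\kappa$ this gives
$$F\ge c\,\kappa^{1/4}L^{3/8}=c\,\kappa^{1/4}(\log\kappa)^{3/32}.$$
The right side exceeds $\kappa^{1/4}$ when $\kappa$ is large. Hence $F=f$, and Theorem \ref{th1} follows. \epf

\section{The friction problem under conditions on the radial velocity}\label{sec3}

In this section the spatial cut-off is $\eta=\varphi(d/\delta)$. It is radial, so the transport term involves only $v_r$:
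\begin{equation}\label{radial}
[\eta]\le CF^{3/2},\qquad|v\cdot\nabla\eta|\le CF\,|v_r|\,\mathbf 1_{\{d<2\delta\}}.
\end{equation}

\subsection{Proof of Theorem \ref{th2}}

Take $F=\max(f,\kappa^{1/4})$. Then $2\delta\le d_0/2$, and $F\le Cf$ by Theorem \ref{th1}. Let $S'=S\cap\{d<2\delta\}$.

Along a circle $\{d=s\}$, the function $v_r$ is the derivative of $\psi$ with respect to arc length. So $\psi$ is monotone on each of the $N$ arcs, and the integral of $|v_r|$ over the part of such an arc where $|\psi|\le2K$ is at most $4K$. Integrating in $s$ gives
$$\|v_r\|_{L^1(S')}\le8NK\delta\le CN.$$
We interpolate between this bound and (\ref{L4}):
$$\|y\,v_r\|_{L^2(S')}\le\|v_r\|_{L^1(S')}^{1/3}\,\|yv\|_{L^4(S)}^{2/3}\le CN^{1/3}F^{1/2}\kappa^{1/3}.$$
Now apply Proposition \ref{force} with $L=1$ and $Z=yg\eta$. By (\ref{cutest}) and (\ref{radial}),
$$\tfrac34\kappa^2\le C\big(F^{5/4}\kappa^{3/2}+F^2\kappa+N^{1/3}F^2\kappa^{4/3}\big).$$
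The second term on the right is bounded by the third. Hence $F\ge c\kappa^{2/5}$ or $F\ge cN^{-1/6}\kappa^{1/3}$. In both cases $f\ge cN^{-1/6}\kappa^{1/3}$. \epf

\subsection{Proof of Theorem \ref{th3}}

Take $F=f$, $L=1$ and $Z=y\eta$. Lemma \ref{basic} and Proposition \ref{force} do not require the solution to be attached. We have
$$\cL Z=\eta\,v_2+\Delta(y\eta)+y\,v\cdot\nabla\eta.$$
The last assertion of Proposition \ref{force} gives $\int_\Omega|\omega\,\eta\,v_2|\le\kappa^2/2$. By (\ref{radial}), $\|\Delta(y\eta)\|_2\le Cf^{3/2}$ and $\|y\,v\cdot\nabla\eta\|_2\le Cf^{1/2}V$. So (\ref{balance}) yields
$$\tfrac12\kappa^2\le Cf^{1/2}\kappa\,\big(f^{3/2}+f^{1/2}V\big),$$
that is, $f(f+V)\ge c\kappa$. If $V\le A\kappa^{1/2}$, then either $f\ge\kappa^{1/2}$ or $f(1+A)\kappa^{1/2}\ge c\kappa$. This gives the second claim. \epf

\section{Appendix: Proof of Lemma \ref{interior}}\label{app}

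By Lemma \ref{basic} and $F\ge1$, for both values of $m$,
\begin{equation}\label{data}
\|v\|_{H^1}^2+\|\omega\|_2^2+\kappa^2\|T^m\|_\infty+\kappa^2\|\nabla(T^m)\|_2\le CE.
\end{equation}

We first bound the velocity. A solution of the Stokes system in $\Omega$ with zero boundary values and force $h\in L^2$ satisfies $\|v\|_{H^2}\le C\|h\|_2$ (see \cite{Galdi}, Theorem IV.6.1). With Agmon's inequality $\|v\|_\infty\le C\|v\|_2^{1/2}\|v\|_{H^2}^{1/2}$, this gives
$$\|v\|_{H^2}\le C\big(\|v\|_\infty E^{1/2}+E\big)\le C\big(E^{3/4}\|v\|_{H^2}^{1/2}+E\big).$$
Hence $\|v\|_{H^2}\le CE^{3/2}$. Since $H^{1+\epsilon}(\Omega)\subset L^\infty(\Omega)$, interpolation yields
\begin{equation}\label{vinf}
\|v\|_\infty\le C_\epsilon\|v\|_{H^1}^{1-\epsilon}\|v\|_{H^2}^{\epsilon}\le C_\epsilon E^{1/2+\epsilon}.
\end{equation}

Next let $\phi=1-\varphi(4d/\rho)$, which vanishes for $d\le\rho/4$ and equals $1$ for $d\ge\rho/2$. Multiplying (\ref{eqw}) by $\phi^2\omega$ gives the Caccioppoli inequality
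$$\int_\Omega\phi^2|\nabla\omega|^2\le C\int_\Omega\omega^2\big(|\nabla\phi|^2+|v||\nabla\phi|\big)+C\kappa^2\int_\Omega|\omega||\nabla(T^m)|.$$
By (\ref{data}), (\ref{vinf}) and $\rho^{-1}\le E^{1/6}$,
\begin{equation}\label{cacc}
\int_{\{d>\rho/2\}}|\nabla\omega|^2\le C_\epsilon\big(\rho^{-2}E+\rho^{-1}E^{3/2+\epsilon}+E^{3/2}\big)\le C_\epsilon\,\rho^{-1}E^{3/2+\epsilon}.
\end{equation}
This implies the first estimate of the lemma.

For the second we select a good circle, as in \cite{GW}. For $\rho/2<s<\rho$,
$$\max_{\{d=s\}}\omega^2\le C\int_{\{d=s\}}\big(\omega^2+|\omega||\nabla\omega|\big).$$
We average over $s$ and use (\ref{cacc}). This gives some $s_0\in(\rho/2,\rho)$ with
$$\max_{\{d=s_0\}}\omega^2\le C_\epsilon\,\rho^{-3/2}E^{5/4+\epsilon}\le C_\epsilon E^{3/2+\epsilon}.$$
Let $\cO=\{d>s_0\}$ and $k_0=E^{3/4}+\max_{\partial\cO}|\omega|$, and use the notation of (\ref{st1}) with $h=\omega$. For $k\ge k_0$ we test (\ref{eqw}) with $(\omega-k)_+\mathbf 1_\cO$. The transport term drops out, and
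$$\|\nabla\omega\|_{L^2(A_k)}^2=\kappa^2\int_{A_k}T^m\,\partial_y\omega\le CE\,|A_k|^{1/2}\|\nabla\omega\|_{L^2(A_k)}.$$
Thus $I(k)\le CE|A_k|^{3/2}$ by (\ref{st1}). We apply (\ref{st2}) with $\alpha=\frac12$, and then Chebyshev's inequality:
$$\sup_\cO\omega\le k_0+CE|A_{k_0}|^{1/2}\le k_0+\frac{CE^{3/2}}{k_0}\le C_\epsilon E^{3/4+\epsilon}.$$
The same argument applies to $-\omega$. Since $\{d>\rho\}\subset\cO$, the lemma is proved. \epf

\end{document}
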